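\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Xc}{\mathcal X}
\newcommand{\DD}{\mathscr D}
\newcommand{\PP}{\mathscr P}
\newcommand{\half}{\tfrac12\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{When Is Orthogonal Access Optimal for Topological Interference Management with Decoded Message Passing?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In topological interference management with decoded message passing (TIM-MP), the transmitters know only which links are present, and each receiver forwards its message after decoding it. Yi and Caire proved that orthogonal access achieves the degrees-of-freedom (DoF) region in three cases, and asked whether it does so for every topology. We give a sufficient condition that strictly contains all three cases. It covers every network whose dicycle incidence matrix has no delta or extended odd hole minor, and every minimally non-ideal matrix other than an extended odd hole. We then answer the question in the negative: for reciprocal networks, orthogonal access is optimal if and only if the conflict graph is perfect. We also determine the DoF region of every network with at most five users. Finally, from any index coding instance and integer $k$ we construct a network in which orthogonal access is optimal if and only if the broadcast rate is at least $k$. By a recent theorem of Chen, optimality of orthogonal access is therefore undecidable, so no effective necessary and sufficient condition exists for general topologies.
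\end{abstract}

\section{Introduction}
Dense cellular networks are limited by interference, and the accurate channel knowledge that most remedies require is rarely available at the transmitters. Knowing which links are weak enough to ignore is much cheaper. Topological interference management (TIM) \cite{Jafar} studies what can be done with this knowledge alone. Since orthogonal access is the simplest scheme available, a basic question is when it is optimal. For the all-unicast DoF region of TIM, this happens exactly for chordal bipartite topologies \cite{YSJG}.

In the uplink, base stations can also send decoded messages to one another over the backhaul \cite{NMC}. Yi and Caire \cite{YC} combined this with TIM and identified orthogonal access with the scheduling of acyclic sets of a conflict digraph. Their main theorem \cite[Th.~2]{YC} gives three cases in which orthogonal access achieves the DoF region. These rest on perfect matrices, on ideal matrices, and on a common extension due to Kir\'aly and Pap \cite{KP}. In all three, an outer bound made of clique and cycle inequalities is an integral polytope. Beyond these cases, the results of \cite{YC} on optimality concern linear schemes and symmetric DoF in small networks. Whether orthogonal access is always optimal is left there as an open problem.

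The clique-cycle bound does not use the fact that each round of transmission has a single decoding order. We fix the order first and bound the DoF through the resulting backedge graph, a notion from digraph coloring \cite{AACL}. This gives stronger converses, and it shows which orders allow a gain. Our contributions are as follows.
\begin{enumerate}
\item In Section \ref{sec:oa}, we show that repeating the packet of one user beats orthogonal access on every odd hole and odd antihole.
\item In Section \ref{sec:opt}, we extend the three cases of \cite{YC} to networks for which the clique-cycle bound is not tight (Theorem \ref{th:main}). The combinatorial tool is a theorem of Abdi and Lee \cite{AL}. We then give a necessary and sufficient condition for reciprocal networks (Theorem \ref{th:recip}) and the DoF region of all networks with at most five users (Theorem \ref{th:five}).
\item In Section \ref{sec:ic}, we show that no algorithm decides whether orthogonal access is optimal, even if the clique-cycle bound has only one fractional vertex. The reduction (Theorem \ref{th:red}) is proved here. The undecidable problem from which it starts is taken from the preprint \cite{Chen}.
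\end{enumerate}

\underline{\bf Notations}: We write $[n]=\{1,\dots,n\}$, $\Kc=[K]$, $x(\Sc)=\sum_{i\in\Sc}x_i$ and $x_\Sc=(x_i)_{i\in\Sc}$. The all-one vector is $\mathbf 1$, and logarithms are binary. Background is collected in Appendices \ref{app:comb} and \ref{app:ic}.

\section{System Model}
\subsection{Channel Model}
There are $K$ single-antenna transmitter-receiver pairs. Receiver $j$ hears a set $\mathcal T_j\ni j$ of transmitters and observes
\begin{equation}
Y_j(t)=\sum_{i\in\mathcal T_j}h_{ji}(t)X_i(t)+Z_j(t).
\end{equation}
The inputs have power at most $P$, and the noise is white complex Gaussian with unit variance. Only the receivers know the coefficients.

The law of the coefficients is left implicit in \cite{YC}. We assume that $1/\Delta\le|h_{ji}(t)|\le\Delta$ for a constant $\Delta$, and that the processes $h_{ji}(\cdot)$ are i.i.d.\ across links and independent of messages and noise. Their behavior in time is arbitrary, so constant, block fading and fast fading channels are all included. Our schemes work for every realization, and our converses apply in particular to $h_{ji}\equiv1$. Hence the results also hold if a code must work for all coefficients in this range.

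\subsection{Problem Statement}
The messages $W_1,\dots,W_K$ are independent and uniform, and $X_i^n$ is a function of $W_i$. Under a decoding order $\pi$, receiver $j$ estimates $W_j$ from its own signal, the coefficients, and the estimates made by all receivers $i\prec_\pi j$. Extending a partial order only adds side information, so we take $\pi$ to be total. Rates are achievable if the error probability can be made to vanish.

Let $\DD^\pi$ be the set of limits, along sequences $P\to\infty$, of rate tuples achievable under $\pi$ divided by $\log P$. As in \cite{YC}, different rounds may use different orders, and the DoF region is
\begin{equation}
\DD=\operatorname{conv}\bigcup\nolimits_\pi\DD^\pi .
\end{equation}

\subsection{Interference Modeling}
The conflict digraph $\Dc$ has vertex set $\Kc$ and an arc $i\to j$ whenever $i\in\mathcal T_j\setminus\{j\}$. A \emph{digon} is a pair of opposite arcs. The network is \emph{reciprocal} if every arc lies in a digon, and then we regard $\Dc$ as an undirected graph.

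The inclusion-minimal vertex sets that contain a directed cycle are the chordless dicycles. They form the \emph{dicycle clutter} $\Cc(\Dc)$, whose incidence matrix is the dicycle-vertex matrix of \cite{YC}.

\begin{definition}[Backedge Graph]
An arc $i\to j$ is a \emph{back arc} of $\pi$ if $j\prec_\pi i$, and a \emph{forward arc} otherwise. The backedge graph $\Gc_\pi$ is the undirected graph on $\Kc$ formed by the back arcs.
\end{definition}

Interference on forward arcs is canceled by message passing. Every dicycle contains a back arc, so every independent set of $\Gc_\pi$ is acyclic in $\Dc$.

\section{Orthogonal Access}\label{sec:oa}
\subsection{What Does Orthogonal Access Achieve?}
The users of an acyclic set can transmit together and be decoded in topological order. Time sharing achieves the \emph{acyclic set polytope} $\PP(\Dc)$, the convex hull of the incidence vectors of acyclic sets. We say that orthogonal access is \emph{optimal} if $\DD=\PP(\Dc)$.

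\subsection{Can Other Schemes Do Better?}
All our schemes are \emph{packet schemes}. A frame has $T$ slots, each of $n$ channel uses. In each slot a transmitter is silent or sends a packet of $L$ bits that depends on its message. A receiver subtracts the packets that it knows, and reads a packet when it is the only unknown one heard in its slot. After division by the coefficient, the noise variance is at most $\Delta^2$. A Gaussian point-to-point code with vanishing maximal error thus allows $L=n(\log P-O(1))$. A user who delivers $\rho L$ bits per frame obtains $\rho/T$ DoF. A receiver may read interfering packets, but it passes only its own message.

\begin{lemma}[Holes and Antiholes]\label{lem:holes}
Let $k\ge2$ and $K=2k+1$.
\begin{enumerate}
\item If the back arcs of $\pi$ form an oriented cycle of length $K$ that contains a directed path with three arcs, then $\half\in\DD^\pi$.
\item If the network is reciprocal and $\Dc$ is the complement of a cycle of length $K$, then $\frac1k\mathbf 1\in\DD$.
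\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:holes}.
\end{proof}

Repetition schemes for TIM without message passing were studied in \cite{NEA}.

\begin{remark}
The reciprocal pentagon has symmetric DoF $\frac12$, achieved linearly, whereas orthogonal access gives $\frac25$. Its dicycle matrix is the circulant $\mathbf C_5^2$, so this corrects the value $\frac25$ stated for that matrix in \cite[Th.~8]{YC}. The argument there applies inclusion-exclusion to dimensions, which fails for three subspaces. The local coloring in \cite[Lemma~4]{YC} does not capture our scheme, because it also counts interferers that have been canceled. \hfill$\lozenge$
\end{remark}

\section{The Optimality of Orthogonal Access via Backedge Graphs}\label{sec:opt}
\subsection{Outer Bounds for a Fixed Order}
We apply the acyclic subgraph bound \cite{BBJK} and the alignment chain bound \cite{MCJ} of index coding to one order at a time.

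\begin{theorem}[Outer Bounds]\label{th:outer}
Let $d\in\DD^\pi$.
\begin{enumerate}
\item Every clique $Q$ of $\Gc_\pi$ satisfies $d(Q)\le1$.
\item Let $u_0,\dots,u_k,c_1,\dots,c_k$ be distinct users. If $u_0\to u_k$, and $u_{j-1}\to c_j$ and $u_j\to c_j$ for all $j\in[k]$, are back arcs, then
\begin{equation}\label{eq:chain}
\sum_{j=0}^kd_{u_j}+\sum_{j=1}^kd_{c_j}\le k .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:outer}.
\end{proof}

The first part implies the clique and cycle inequalities of \cite{YC}.

\subsection{The Optimality of Orthogonal Access}
A \emph{delta} is a clutter on $\{0,1,\dots,n\}$, $n\ge2$, with members $\{0,1\},\dots,\{0,n\}$ and $\{1,\dots,n\}$. Its matrix is the degenerate projective plane $\mathbf J_n$. An \emph{extended odd hole} is a clutter whose smallest members are the edges of an odd cycle of length at least five through all its elements. The \emph{support} of a facet of $\PP(\Dc)$ is the set of users with a nonzero coefficient in its inequality.

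\begin{theorem}[Optimality of Orthogonal Access]\label{th:main}
Orthogonal access is optimal if the support $\Uc$ of each facet of $\PP(\Dc)$ satisfies one of the following, where the case may depend on the facet.
\begin{itemize}
\item {\rm Case A}: Every backedge graph of $\Dc[\Uc]$ is perfect.
\item {\rm Case B}: No minor of $\Cc(\Dc[\Uc])$ is a delta or an extended odd hole.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Both cases are inherited by induced sub-digraphs. The facets need not be known if $\Dc$ itself satisfies one of them.

\begin{corollary}\label{cor:main}
Orthogonal access is optimal in each of the following situations.
\begin{enumerate}
\item The individual, clique and cycle inequalities describe $\PP(\Dc)$, as in Cases I--III of \cite[Th.~2]{YC}.
\item $\Cc(\Dc)$ has no delta or extended odd hole minor.
\item $\Cc(\Dc)$ is minimally non-ideal (MNI) and is not an extended odd hole.
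\item $K\le4$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{remark}
Case II of \cite{YC} excludes all MNI minors, a family with no known classification. Item 2 excludes only two explicit families. Item 3 covers $\mathbf J_n$ for $n\ge3$, the circulant $\mathbf C_5^3$ and the Fano plane, none of which falls under Cases I--III. In particular it settles $\mathbf J_4$ and $\mathbf C_5^3$, the five-user instances left open in \cite{YC}. Item 4 extends \cite[Th.~9]{YC} from linear schemes to all codes, and from symmetric DoF to the whole region. \hfill$\lozenge$
\end{remark}

\begin{example}
Neither family can be dropped from Case B. The reciprocal pentagon has no delta minor, and orthogonal access fails on it. Next take the digons $12,23,34,45$ and the dicycle $1\to3\to5\to1$. This network has no extended odd hole minor, and its acyclic sets have at most two users. Under the order $1\prec\dots\prec5$, Lemma \ref{lem:holes} gives sum DoF $\frac52$. \hfill$\lozenge$
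\end{example}

\subsection{Reciprocal Networks and Small Networks}
\begin{theorem}[Reciprocal Networks]\label{th:recip}
For a reciprocal network, orthogonal access is optimal if and only if the conflict graph is perfect.
\end{theorem}

\begin{theorem}[Five Users]\label{th:five}
Let $K=5$. If the back arcs of some order form an oriented pentagon with exactly one vertex of in-degree two, then $\DD=\operatorname{conv}(\PP(\Dc)\cup\{\half\})$. Otherwise $\DD=\PP(\Dc)$.
\end{theorem}
\begin{proof}[Proofs]
See Appendix \ref{app:small}.
\end{proof}

\begin{example}
The dicycle clutter alone does not decide optimality. Add the arcs $1\to3\to5\to2\to4\to1$ to the reciprocal pentagon. The clutter is unchanged. Every backedge graph now has more than five edges, so orthogonal access is optimal. \hfill$\lozenge$
\end{example}

\section{Relation to Index Coding}\label{sec:ic}
\subsection{Is There a Complete Characterization?}
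Consider an index coding instance with $m$ messages, where receiver $i$ wants message $i$ and knows the messages in $\Sc_i\subseteq[m]\setminus\{i\}$. Let $B(t)$ be the smallest broadcast alphabet of a zero-error code for $t$-bit messages. The broadcast rate is $\beta=\inf_t\frac1t\log B(t)\in[1,m]$.

\begin{theorem}[Reduction]\label{th:red}
Given such an instance and an integer $k\ge1$, one can construct, in time polynomial in $m+k$, a conflict digraph $\Dc$ with the following properties.
\begin{enumerate}
\item Its chordless dicycles have length two or three, and its digons form disjoint paths. Its clique-cycle polytope has exactly one fractional vertex, and $\PP(\Dc)$ is obtained from that polytope by adding one bound on the sum DoF.
\item If $\beta\ge k$, then orthogonal access is optimal.
\item If $\beta<k$, then a packet scheme achieves a larger sum DoF than orthogonal access.
\end{enumerate}
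\end{theorem}
\begin{proof}
See Section \ref{sec:con} and Appendix \ref{app:red}.
\end{proof}

Chen \cite[Th.~9]{Chen} proved that, given an instance and a positive integer $k$, deciding whether $\beta<k$ is complete for the recursively enumerable sets. This gives the following consequence.

\begin{corollary}[Undecidability]\label{cor:und}
The set of topologies for which orthogonal access is optimal is undecidable, and is not even recursively enumerable. The same holds for optimality in sum DoF.
\end{corollary}

Thus every sufficient condition that can be checked by an algorithm, including Theorem \ref{th:main}, misses infinitely many topologies for which orthogonal access is optimal.

\subsection{The Construction}\label{sec:con}
\subsubsection{Terminals}
The \emph{terminals} are the users in the list
\begin{equation}\label{eq:list}
a_1,p_1,b_1,\dots,a_m,p_m,b_m,\ c_1,\dots,c_k,\ u_0,s,u_1,\dots,u_k .
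\end{equation}
They are joined by the following \emph{test arcs}, which form an acyclic digraph:
\begin{itemize}
\item $a_i\to p_i$, $b_i\to p_i$ and $s\to b_i$ for $i\in[m]$;
\item $a_j\to b_i$ for $i\in[m]$ and $j\in[m]\setminus(\Sc_i\cup\{i\})$;
\item $u_{j-1}\to c_j$ and $u_j\to c_j$ for $j\in[k]$, and $u_0\to u_k$.
\end{itemize}
Let $\gamma$ be the number of terminals plus the number of test arcs.

\subsubsection{Ring}
Take a cycle of digons with positions $1,\dots,N$, where $N$ is odd. Place the terminals on it in the order \eqref{eq:list}, at ring distance at least $2\gamma+12$ from one another. Put the $a_i,b_i,u_j$ at odd positions and the $p_i,c_j,s$ at even positions. Write $v^+$ for the ring vertex following a terminal $v$.

\subsubsection{Guards}
Form the ordered pair $(v^+,v)$ for each terminal $v$, and the pair $(u,v^+)$ for each test arc $v\to u$. For each of these $\gamma$ pairs $(x,y)$, add a new user $g$, called a \emph{guard}, with arcs $x\to g\to y$. Give $g$ a \emph{host edge} $\{e,e'\}$ of the ring, and replace that digon by the dicycle $e\to g\to e'\to e$. The host edges are vertex-disjoint and at ring distance at least five from all terminals. In total there are $K=N+\gamma$ users.

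The guards ensure that an order can beat orthogonal access only if all test arcs are back arcs. User $s$ then sends a codeword whose dependencies are used by the receivers $b_i$, an idea adapted from \cite{EEL}. The chain through the $u_j$ and $c_j$ compares the redundancy of this codeword with the threshold $k$.

\section{Conclusion}
Bounding one decoding order at a time proves that orthogonal access is optimal for many networks beyond the reach of the clique-cycle bound. Orthogonal access is nevertheless suboptimal for every imperfect reciprocal network. We obtained exact answers for reciprocal networks and for networks with at most five users, while the general problem is undecidable. We do not know whether it remains undecidable when all chordless dicycles are digons.

\appendix
\subsection{Graph Theory and Polyhedral Combinatorics}\label{app:comb}
A graph is perfect if and only if it has no induced odd cycle of length at least five (odd hole) and no induced complement of one (odd antihole) \cite{CRST}. So the pentagon is the only imperfect graph on at most five vertices. For a perfect graph, nonnegativity and the clique inequalities describe the convex hull of the independent sets. For the pentagon, they describe a polytope whose only fractional vertex is $\half$, and adding the bound $2$ on the sum gives that convex hull \cite{Sch}.

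A \emph{clutter} is a family of sets, its members, none of which contains another. A \emph{cover} is a set meeting every member, and the minimal covers form the \emph{blocker}. For disjoint sets $Z$ and $O$, the \emph{minor} $\Cc\backslash Z/O$ lives on the remaining elements. Its members are the minimal sets among $C\setminus O$ with $C\in\Cc$ and $C\cap Z=\emptyset$.

A clutter is \emph{ideal} if $\{y\ge0:y(C)\ge1\ \forall C\in\Cc\}$ is integral. It is MNI if it is not ideal but all its proper minors are. Deltas and extended odd holes are not ideal.

\begin{lemma}[{\cite[Th.~3]{AL}, \cite[Lemma~1.6]{ACL}}]\label{lem:AL}
Let $\Cc$ be a clutter with no delta or extended odd hole minor, all of whose members have size at least two. Then there is a probability distribution on its covers under which each element is chosen with probability at most $\frac12$.
\end{lemma}

The cited result, restated in \cite{ACS}, says the following. If a clutter has covering number at least two and no minor that is a delta or the blocker of an extended odd hole, then it has a fractional packing of value two. Lemma \ref{lem:AL} is this statement for the blocker of $\Cc$. Indeed, blocking is an involution, it maps minors to minors, and it fixes deltas.

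\subsection{Index Coding}\label{app:ic}
A \emph{storage code} is a set $\Xc\subseteq(\{0,1\}^t)^m$ on which each $x_i$ is a function of $x_{\Sc_i}$. Let $M(t)$ be its largest size. The duality with index coding \cite{Maz,AK} gives
\begin{equation}\label{eq:dual}
(m-\beta)t-o(t)\le\log M(t)\le(m-\beta)t .
\end{equation}
To see this, note that the fibers of an index code are storage codes, and that random translates of a storage code cover the space. Hence $2^{mt}\le B(t)M(t)\le(mt+1)2^{mt}$. Since $B$ is submultiplicative and $M$ is supermultiplicative, Fekete's lemma gives \eqref{eq:dual}.

The next lemma is a variant of the multiletter description of index coding capacity in \cite{ABKSW}.

\begin{lemma}\label{lem:info}
If $U=(U_1,\dots,U_m)$ has independent finite-valued entries and $Y$ is any random variable, then
\[
I(U;Y)\ge\beta\min_iI(U_i;Y\mid U_{\Sc_i}).
\]
\end{lemma}
\begin{proof}
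By quantization, assume that $Y$ is finite-valued. We may also assume that the minimum is positive. Fix a positive $R$ below it, fix $R_0>I(U;Y)$, and put $t=\lfloor\ell R\rfloor$. Independently draw $2^t$ i.i.d.\ sequences $U_i^\ell(w_i)$ for each $i$, and $\lceil2^{\ell R_0}\rceil$ i.i.d.\ sequences $Y^\ell$.

Given $w_1,\dots,w_m$, broadcast the index of a sequence $Y^\ell$ that is jointly typical with their codewords. Receiver $i$ looks for the unique codeword of its own that is jointly typical with $Y^\ell$ and the codewords indexed by $w_{\Sc_i}$. Its wrong codewords are independent of these sequences, and $R<I(U_i;Y,U_{\Sc_i})$. By the covering and packing lemmas \cite{EK}, the error probability vanishes as $\ell\to\infty$.

Some choice of codebooks therefore decodes at least half of all message tuples correctly at all receivers. At least $2^{mt-\ell R_0-2}$ of these tuples share a broadcast index, and they form a storage code. By \eqref{eq:dual}, $\beta t\le\ell R_0+2$. Hence $\beta R\le R_0$.
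\end{proof}

\begin{lemma}\label{lem:sys}
For every $\tau$ there are a storage code $\Xc\subseteq(\{0,1\}^\tau)^m$ with $\log|\Xc|=(m-\beta)\tau-o(\tau)$ and a set of at most $(m-\beta)\tau+m^2+m$ marked bit positions that determine the codeword.
\end{lemma}
\begin{proof}
Let $X$ be uniform on a storage code of size $M(\tau)$. For a codeword $x$, put
\[
r_i(x)=\lceil-\log\Pr(X_i=x_i\mid X_{<i}=x_{<i})\rceil .
\]
Then $0\le r_i(x)\le m\tau$ and $\sum_ir_i(x)\le\log M(\tau)+m$. Keep only the codewords with the most frequent vector $(r_1,\dots,r_m)$. This loses a factor of at most $(m\tau+1)^m$, and each prefix $x_{<i}$ now has at most $2^{r_i}$ continuations $x_i$.

Relabel the $i$-th alphabet by a random bijection and mark its first $\min(\tau,r_i+m)$ bits. Call a codeword bad if, for some $i$, its $i$-th symbol has the same marked bits as another continuation of its prefix. This has probability at most $m2^{-m}\le\frac12$. Choose the bijections so that at most half the codewords are bad, and discard those. Two remaining codewords have different marked bits in the first symbol where they differ. The size bounds follow from \eqref{eq:dual}.
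\end{proof}

\subsection{Proof of Lemma \ref{lem:holes}}\label{app:holes}
Label the users $0,1,\dots,2k$ around the cycle. Each user sends one packet per frame, and user $0$ repeats its packet in every slot.

For part 1, let the directed path be $2k\to0\to1\to2$. Use two slots, the first for the odd users and the second for $2,4,\dots,2k$. After forward arcs are canceled, receiver $0$ hears only user $2k$, so it decodes in the first slot. Receiver $1$ hears only user $0$. It reads that packet in the second slot and cancels it in the first. No other receiver has interference in its own slot.

For part 2, two users hear each other unless they are cyclically consecutive. Use $k$ slots, with users $2j-1$ and $2j$ in slot $j$. Decode in the order $1,3,\dots,2k-1,0$, followed by the remaining users.
\begin{itemize}
\item Receiver $1$ hears neither $0$ nor $2$, so it decodes in slot $1$.
\item For $1\le j<k$, receiver $2j+1$ knows the packet of $2j-1$ and does not hear $2j$. It reads the packet of $0$ in slot $j$ and cancels it in slot $j+1$, where it does not hear $2j+2$.
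\item Receiver $0$ knows the packet of $2k-1$ and does not hear $2k$, so it decodes in slot $k$.
\item Each remaining receiver knows the packet of $0$ and does not hear the other user of its slot. \hfill$\square$
\end{itemize}

\subsection{Proof of Theorem \ref{th:outer}}\label{app:outer}
Take a sequence of codes approaching $d$, with $P,n\to\infty$ and vanishing error probability. Let $\tilde h=(\tilde h_i)_{i\in\Kc}$ be independent copies of the link process, and let $Y=(\sum_i\tilde h_i(t)X_i(t)+Z(t))_{t\le n}$ with fresh noise $Z$. Along a subsequence, the limits
\[
f(\Sc)=\lim\frac{I(W_\Sc;Y\mid W_{\Kc\setminus\Sc},\tilde h)}{n\log P}
\]
exist for all $\Sc\subseteq\Kc$. The power constraint gives $f(\Kc)\le1$. Write $f(A|\Sc)=f(A\cup\Sc)-f(\Sc)$. For $A$ disjoint from $\Sc$, the chain rule gives
\begin{equation}\label{eq:cond}
f(A|\Sc)=\lim\frac{I(W_A;Y\mid W_{\Kc\setminus(A\cup\Sc)},\tilde h)}{n\log P}.
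\end{equation}
The messages are independent, so this is nonnegative and nonincreasing in $\Sc$. Thus $f$ is monotone and submodular, with $f(\emptyset)=0$.

Suppose that $i\to j$ is a back arc for every $i\in\Sc$. Given $Y$, $\tilde h$ and the messages outside $\Sc\cup\{j\}$, one can subtract the transmitters outside $\mathcal T_j$. This produces a statistically equivalent copy of the observation of receiver $j$. All messages preceding $j$ are among those given. Supplying true messages in place of estimates makes the decoder of $j$ fail only if the original code fails somewhere. Fano's inequality therefore gives
\begin{equation}\label{eq:fano}
f(j|\Sc)\ge d_j,\qquad\text{and in particular } f(j)\ge d_j .
\end{equation}

For a clique $v_1\prec\dots\prec v_r$ of $\Gc_\pi$, sum \eqref{eq:fano} with $j=v_i$ and $\Sc=\{v_{i+1},\dots,v_r\}$. The sum telescopes and proves part 1.

If $x\to c$ and $y\to c$ are back arcs, then $f(\{x,y\})\le1-d_c$, so
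\begin{equation}\label{eq:probe}
f(y|x)\le1-d_c-d_x .
\end{equation}
By submodularity, $d_{u_k}\le f(u_k|u_0)\le\sum_{j=1}^kf(u_j|u_{j-1})$. Applying \eqref{eq:probe} to each term proves \eqref{eq:chain}. \hfill$\square$

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:main}}\label{app:main}
Let $d\in\DD^\pi$ and let $\Uc$ be the support of a facet. It suffices to show that $x=d_\Uc$ lies in $\PP(\Dc[\Uc])$, since then $d$ satisfies the inequality of that facet. By Theorem \ref{th:outer}, $x$ satisfies the clique inequalities of $\Gc_\pi[\Uc]$, which is a backedge graph of $\Dc[\Uc]$.

In Case A, $x$ is a convex combination of independent sets of this graph, and these are acyclic.

In Case B, we first use the standard half-integral rounding (cf.\ \cite{NT}). Choose $\theta$ uniformly in $(0,\frac12)$. Replace $x_v$ by $0$ if $x_v<\theta$, by $1$ if $x_v>1-\theta$, and by $\frac12$ otherwise. The result has mean $x$ and still satisfies $x_u+x_v\le1$ on every back arc. So we may assume that $x$ takes the values $0,\frac12,1$ on sets $Z,H,O$, respectively.

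A dicycle of $\Dc[\Uc]$ that avoids $Z$ contains a back arc, and both ends of this arc must lie in $H$. Hence every member of the minor $\Cc(\Dc[\Uc])\backslash Z/O$ has size at least two. Let $J$ be a random cover of this minor given by Lemma \ref{lem:AL}, or $J=\emptyset$ if the minor has no members. The set $O\cup(H\setminus J)$ is acyclic, and its mean incidence vector dominates $x$. Since subsets of acyclic sets are acyclic, $x\in\PP(\Dc[\Uc])$. This proves the theorem.

In item 1 of the corollary, every support is a single vertex, a clique or a chordless dicycle. Its backedge graphs are complete graphs or disjoint unions of paths, so Case A applies. Items 2 and 4 follow from Cases B and A, respectively.

In item 3, no proper minor is a delta or an extended odd hole. So Case B applies unless $\Cc(\Dc)$ is itself a delta. In that event, $\Dc$ is a chordless dicycle together with one vertex joined to it by digons. Each backedge graph is then a union of paths plus a vertex adjacent to all others, which is perfect. \hfill$\square$

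\subsection{Proofs of Theorems \ref{th:recip} and \ref{th:five}}\label{app:small}
In a reciprocal network, every backedge graph equals the conflict graph. If that graph is perfect, Case A applies. Otherwise it has an induced hole or antihole on $2k+1\ge5$ vertices. Silence all other users. On a hole, orthogonal access has sum DoF $k$, while Lemma \ref{lem:holes} gives $k+\frac12$ for a suitable order. On an antihole, the two values are $2$ and $2+\frac1k$. This proves Theorem \ref{th:recip}.

Now let $K=5$. If $\Gc_\pi$ is not a pentagon, it is perfect and $\DD^\pi\subseteq\PP(\Dc)$. If it is a pentagon, then $\DD^\pi\subseteq\operatorname{conv}(\PP(\Dc)\cup\{\half\})$ by Theorem \ref{th:outer}. The back arcs are acyclic, so one or two vertices have in-degree two.

If there are two, call them $c_1,c_2$ and their common neighbor $u_1$. The remaining two vertices are adjacent, and the labels can be chosen so that \eqref{eq:chain} applies with $k=2$. The sum DoF is then at most two, and $\DD^\pi\subseteq\PP(\Dc)$.

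If there is one, the pentagon consists of two directed paths with five arcs in total. One of them has at least three arcs, so $\half\in\DD^\pi$ by Lemma \ref{lem:holes}. \hfill$\square$

\subsection{Proof of Theorem \ref{th:red}}\label{app:red}
\subsubsection{The region of orthogonal access}
For each ring edge $\varepsilon$, let $C_\varepsilon$ consist of its two ends, together with its guard if it is a host edge. We claim that these are all the chordless dicycles.

Suppose that the vertex set of a dicycle contains no $C_\varepsilon$. The dicycle then uses no arc of a digon. If it visited an end of a host edge, it would contain $e'\to e\to g$, so it visits none. If it visited some $v^+$, it would continue to the guard of $(v^+,v)$ and then to $v$. It would thus contain the digon $\{v^+,v\}$, so it visits no $v^+$. Each guard's pair includes some $v^+$, so it visits no guard either. Only test arcs remain, and these are acyclic. This proves the claim.

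The clique-cycle polytope is therefore
\[
Q=\{x\in[0,1]^K:x(C_\varepsilon)\le|C_\varepsilon|-1\ \text{for all }\varepsilon\}.
\]
Deleting any row, or the column of any ring vertex, from its $N\times K$ matrix leaves an interval matrix, which is totally unimodular. So at a fractional vertex of $Q$, all $N$ rows are tight and all $N$ ring coordinates are fractional. A vertex has at most $N$ fractional coordinates, so the guard coordinates are integers, and tightness makes them equal to one. Since $N$ is odd, the unique fractional vertex $x^*$ equals $\frac12$ on the ring and $1$ on the guards.

Define
\begin{align*}
\sigma(x)&=N+2\gamma-2x(\Kc)\\
&=\sum_\varepsilon\big(|C_\varepsilon|-1-x(C_\varepsilon)\big)+\sum_g(1-x_g).
\end{align*}
At integral points of $Q$, $\sigma$ is odd and hence at least one. The $K$ terms in the second line are the slacks of exactly those constraints that are tight at $x^*$. Along each edge of $Q$ at $x^*$, only one of them becomes positive. At the other end of the edge this slack is odd and at most two, so $\sigma=1$ there. Consequently the cut $\sigma\ge1$ removes $x^*$ and creates no new vertex. Thus $\PP(\Dc)$ is the set of $x\in Q$ with
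\begin{equation}\label{eq:sum}
x(\Kc)\le\gamma+\frac{N-1}2 .
\end{equation}
This proves part 1.

\subsubsection{Converse}
Assume $\beta\ge k$ and let $d\in\DD^\pi$. We have $d\in Q$ by Theorem \ref{th:outer}, so only \eqref{eq:sum} needs to be proved.

Suppose first that a back arc joins a guard $g$ to a ring vertex $x$. If possible, choose $g$ and $x$ so that $x$ is an end of the host edge of $g$. Split the other ring vertices into $(N-1)/2$ adjacent pairs $\varepsilon$, and choose a back arc inside each $C_\varepsilon$. None of these arcs meets $g$. Indeed, such an arc would join $g$ to its host edge, so $x$ would lie on that edge, which would then not be one of the pairs. Together with the arc joining $g$ and $x$, we have $(N+1)/2$ disjoint back arcs. Hence $d(\Kc)\le K-(N+1)/2$, which is \eqref{eq:sum}.

Now suppose that every arc at a guard is forward. For a test arc $v\to u$ we get $u\prec v^+\prec v$, so all test arcs are back arcs. Every ring edge also carries a back arc, because $e\prec g\prec e'$ on host edges. Put
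\begin{align*}
z_i&=d_{a_i}+d_{p_i}+d_{b_i}-1,\\
A_i&=\{s\}\cup\{a_j:j\notin\Sc_i\cup\{i\}\}.
\end{align*}
With $f$ as in Appendix \ref{app:outer}, submodularity, \eqref{eq:fano} and \eqref{eq:probe} give
\begin{equation}\label{eq:z}
f(a_i|A_i)\ge f(b_i|A_i)-f(b_i|a_i)\ge z_i .
\end{equation}

Apply Lemma \ref{lem:info} to each code in the sequence. Take $U_i=W_{a_i}$, and let the observation consist of $Y$, $\tilde h$ and the messages of all users other than $a_1,\dots,a_m,s$. By \eqref{eq:cond}, the limit is
\[
\beta\min_if(a_i|A_i)\le f(\{a_1,\dots,a_m\}|s)\le1-d_s .
\]
Since $\beta\ge k$ and $f(a_i|A_i)\ge0$, it follows from \eqref{eq:z} that some $i$ satisfies $kz_i+d_s\le1$. For this $i$, let
\begin{align*}
O_1&=\{a_i,p_i,b_i,c_1,u_0,s,u_1\},\\
O_j&=\{a_i,p_i,b_i,c_j,u_j\},\qquad2\le j\le k .
\end{align*}
Using \eqref{eq:chain}, we obtain
\[
\sum_{j=1}^kd(O_j)\le k(z_i+1)+d_s+k\le2k+1=\sum_{j=1}^k\frac{|O_j|-1}2 .
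\]
So $d(O_j)\le(|O_j|-1)/2$ for some $j$.

The positions of the vertices of $O_j$ alternate in parity, beginning and ending with an odd one. Since $N$ is odd, the rest of the ring splits into adjacent pairs, each with sum DoF at most one. The ring thus has sum DoF at most $(N-1)/2$, and the guards add at most $\gamma$. This proves \eqref{eq:sum} and part 2.

\subsubsection{Achievability}
Assume $\beta<k$. For a large integer $\tau$, put
\[
T=2m\tau,\qquad r=\left\lfloor\frac{\beta\tau-m^2-m}{k}\right\rfloor .
\]
Then $(k+1)r\ge\tau$, $T\ge2kr$ and $T\ge kr+\tau$. We describe a packet scheme with $T$ slots.

\emph{Decoding order.} Begin with the ring vertices other than the terminals, the vertices $v^+$ and the host ends $e'$, in order of decreasing ring distance from the set of terminals. Continue with the terminals, in an order that makes all test arcs back arcs, and put $v^+$ just before each terminal $v$. End with the vertices $e'$. Finally, insert the guard of each pair $(x,y)$ just before $y$.

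All arcs at guards are then forward, so every guard delivers $T$ packets and disturbs nobody. The remaining interference consists of the test arcs and one arc on each ring edge. No terminal hears an uncanceled ring neighbor.

\emph{Terminals.} We assign to each terminal $v$ a set of slots $F_v$. Every terminal except $s$ sends independent packets in $F_v$ and is silent elsewhere. Choose disjoint sets $E_1,\dots,E_m$ of $\tau$ slots each, and put
\begin{gather*}
F_{a_i}=F_{b_i}=E_i,\qquad F_{p_i}=[T]\setminus E_i,\\
F_{u_j}=\{jr+1,\dots,(j+k)r\},\\
F_{c_j}=[T]\setminus(F_{u_{j-1}}\cup F_{u_j}).
\end{gather*}

User $s$ sends independent packets outside $\bigcup_iE_i$. Inside this union it sends $L$ codewords of the code in Lemma \ref{lem:sys}, one for each bit position of a packet. The $\tau$ bits of symbol $i$ occupy the $\tau$ slots of $E_i$. The marked slots and the slots outside $\bigcup_iE_i$ number at most $T-kr$. Extend them to a set $F_s$ of exactly that size. The packets of $s$ in $F_s$ determine all its packets, and $s$ delivers $T-\beta\tau-o(\tau)=|F_s|-o(\tau)$ packets' worth of data.

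Receiver $b_i$ hears only $s$ in the sets $E_j$ with $j\in\Sc_i$. From these it computes the packets of $s$ in $E_i$, cancels them, and decodes its own. Every other terminal has no interference in the slots where it transmits.

\emph{Other ring vertices.} Let $w_0,w_1,\dots,w_\lambda$ be the segment from one terminal to the next, so that $w_1=w_0^+$. Put $F_{w_1}=[T]\setminus F_{w_0}$. For $3\le j<\lambda$, let $F_{w_j}$ be $F_{w_\lambda}$ if $\lambda-j$ is even, and its complement otherwise. These users send independent packets in their sets. User $w_2$ sends, over all $T$ slots, a codeword of an MDS code over $\mathbb F_{2^L}$ of dimension $T-\max(|F_{w_1}|,|F_{w_3}|)$.

Our order satisfies $w_4\prec w_3\prec w_2\prec w_1\prec w_0$ and $w_{\lambda-2}\prec w_{\lambda-1}\prec w_\lambda$. Decoding proceeds as follows.
\begin{itemize}
\item Receivers $w_1$ and $w_{\lambda-1}$ hear only the adjacent terminal $v$. They read its packets in $F_v$, where their own transmitters are silent, and cancel it everywhere.
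\item Receiver $w_2$ hears only $w_1$, and decodes from the slots outside $F_{w_1}$.
\item Receiver $w_3$ hears only $w_2$. It decodes that codeword from the slots outside $F_{w_3}$ and cancels it.
\item Every other receiver of the segment uses slots disjoint from those of its neighbors.
\end{itemize}

\emph{Sum DoF.} Let $\rho_v=|F_v|$, or the MDS dimension for the users $w_2$. Define the slack of a ring edge $\{x,y\}$ as $T-\rho_x-\rho_y$. In each segment, only the two edges at $w_2$ can have nonzero slack, and their total is $\big||F_{w_1}|-|F_{w_3}|\big|$.

Let the level of a terminal $v$ be $|F_v|$ if its position is odd, and $T-|F_v|$ if it is even. The level is $\tau$ for $a_i,p_i,b_i$, it is $(k+1)r$ for $c_j$, and it is $kr$ for $u_j$ and $s$. The slack of a segment is the absolute difference of the levels of its ends. The one exception is the closing segment from $u_k$ to $a_1$, which has odd length and slack $T-kr-\tau$. The total slack is therefore
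\[
\big((k+1)r-\tau\big)+r+(T-kr-\tau)=T-2(\tau-r).
\]
This total also equals $NT-2\sum_v\rho_v$, where $v$ runs over the ring. Allowing for the loss $o(\tau)$ of user $s$, the scheme achieves
\begin{align*}
d(\Kc)&=\gamma+\frac{N-1}2+\frac{\tau-r-o(\tau)}{T}\\
&\longrightarrow\ \gamma+\frac{N-1}2+\frac{1-\beta/k}{2m}
\end{align*}
as $\tau\to\infty$. Since $\beta<k$, this violates \eqref{eq:sum} for large $\tau$, which proves part 3. \hfill$\square$

\end{document}
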